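\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Singular set for $u_{11}\cdots u_{nn}=1$]{Singular set of solutions to the equation $u_{11}\cdots u_{nn}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular set of viscosity solutions to $u_{11}\cdots u_{nn}=1$ in dimension $n\geq 3$, a problem raised by Mooney and Savin. We prove that its codimension is at least a positive constant depending only on $n$, and that the part formed by flat coordinate segments has zero $(n-\frac{2}{n})$-dimensional Hausdorff measure. We construct solutions for which the dimension $n-\frac{2}{n}$ is attained. The main tool is a covering lemma by boxes of variable shape.
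\end{abstract}

\maketitle

\section{Introduction}

A concave elliptic equation has smooth solutions once their second derivatives are bounded. If the equation is not uniformly elliptic, such a bound may fail in the interior, and singular solutions appear. One then asks how large the singular set can be, and what it looks like.

\medskip

For the Monge-Amp\`ere equation $\det(D^2u)=1$, these questions are well understood. Heinz \cite{H} proved an interior $C^2$ estimate for $n=2$, while Pogorelov \cite{P} found singular solutions for $n\geq 3$. By the work of Caffarelli \cite{C1,C2}, a solution is smooth wherever it is strictly convex, and every singular point lies on a segment along which the solution is affine. Mooney \cite{M} showed that the singular set has zero $(n-1)$-dimensional Hausdorff measure, and that it can have dimension $n-1$. For the Hessian equation $\sigma_k(D^2u)=1$ with $k\geq 3$, singular solutions were constructed by Urbas \cite{U}, and sharp Hausdorff bounds for the singular set of convex solutions were recently obtained by Hu \cite{Hu}.

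A different theory is available for uniformly elliptic equations given by a $C^1$ operator, not necessarily concave. Using the small perturbation theorem of Savin \cite{S}, Armstrong, Silvestre and Smart \cite{ASS} proved that the singular set has dimension at most $n-\varepsilon$. Here $\varepsilon>0$ depends on $n$ and on the ellipticity constants.

\medskip

Mooney and Savin \cite{MS} studied a model equation to which neither theory applies,
\begin{align}\label{eq}
u_{11}u_{22}\cdots u_{nn}=1,\quad \textit{in}\quad \Omega\subset\mathbb{R}^n.
\end{align}
It is concave and elliptic on the class of \emph{separately convex} functions, that is, functions which are convex in each variable. It is not uniformly elliptic and not invariant under rotations. As for the complex Monge-Amp\`ere equation, its solutions need not be convex. They proved an interior $C^2$ estimate for $n=2$, and constructed global singular solutions in higher dimensions. Problem (4) in their list of open problems asks for an analysis of the singular set when $n\geq 3$. We are not aware of any published bound on its dimension.

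\medskip

Let $u$ be a viscosity solution of (\ref{eq}), as defined in Section 2. We call a point \emph{regular} if $u$ is $C^2$ in a neighborhood of it, in which case $u$ is smooth there. The remaining points form the \emph{singular set} $\Sigma$, which is closed in $\Omega$. A \emph{flat segment} is a nondegenerate segment in $\Omega$, parallel to a coordinate axis, along which $u$ is affine. Let $\Lambda$ be the union of all flat segments. Since $u_{ii}>0$ near a regular point, we have $\Lambda\subset\Sigma$. We write $Q_r=[-r,r]^n$.

Our main theorem describes these two sets.

\begin{theo}\label{Theorem}
Let $n\geq 3$ and let $u$ be a viscosity solution of (\ref{eq}) in an open set $\Omega$. Then the following hold.
\begin{enumerate}
\item[(i)] There are constants $\delta>0$ and $C$, depending only on $n$, such that if $Q_2\subset\Omega$, then
\begin{align*}
\big|\{x:\dist(x,\Sigma\cap Q_1)<r\}\big|\leq C\|u\|_{L^\infty(Q_2)}^{1/2}\,r^{\delta},\quad 0<r\leq 1.
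\end{align*}
In particular, for any $\Omega$, the Hausdorff dimension of $\Sigma$ is at most $n-\delta$.
\item[(ii)] $\mathcal{H}^{n-\frac{2}{n}}(\Lambda)=0$.
\item[(iii)] No connected component of $\Sigma$ is compact. If $\Sigma$ is not empty, then $\mathcal{H}^1(\Sigma)>0$.
\end{enumerate}
\end{theo}

The exponent in (ii) cannot be lowered.

\begin{theo}\label{Example}
Let $n\geq 3$ and $n-1\leq d\leq n-\frac{2}{n}$. There is a viscosity solution of (\ref{eq}) in a convex domain for which $\Sigma=\Lambda$, and this set has Hausdorff dimension $d$.
\end{theo}

Thus Mooney's bound for the Monge-Amp\`ere equation fails for (\ref{eq}) in every dimension $n\geq 3$. The singular set can be a fractal of codimension less than one, and the least possible codimension is positive for each $n$ but tends to zero as $n\to\infty$.

We point out what is not settled here. The constant $\delta$ comes from a compactness argument and is not explicit. The two theorems place its optimal value in $(0,\frac{2}{n}]$, and we do not know whether the sharp bound (ii) holds for the whole of $\Sigma$.

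\medskip

The heart of the proof of (i) is a covering lemma. The exponent in \cite{ASS} degenerates with the ellipticity constants, and we have no control of these. In its place we use two invariances observed in \cite{MS}: one may add a polynomial which is affine in each variable, and one may rescale each variable separately. We attach to every box a quantity $\Psi$ which dominates its volume and transforms homogeneously under both operations. We then show that the singular points in a box can be covered by smaller boxes, of controlled size, whose total $\Psi$ is at most half the original one.

The difficulty is that the right hand side may tend to zero under normalization, and then the limit gives no regularity at all. Our observation is that in this case one of the $u_{ii}$ of the limit vanishes at almost every point. Cutting a small cube into thin boxes along that direction makes $\Psi$ small, although no part of the cube is discarded.

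As in \cite{ASS}, regular points are produced by Savin's theorem. The iteration of a normalized estimate is in the spirit of the $W^{2,p}$ theory of Caffarelli \cite{C2} and of De Philippis, Figalli and Savin \cite{DFS}. For (ii) we follow the strategy of Mooney \cite{M}, which combines a growth estimate transversal to flat segments with a covering argument. As in \cite{M}, our examples place the singularities over a Cantor set, but here the solution is written down explicitly.

\medskip

Section 2 contains the definition of solutions, some estimates for separately convex functions, and regularity almost everywhere. The covering lemma is proved in Section 3, and flat segments are treated in Section 4. Section 5 contains the examples. We prove Theorem \ref{Theorem} in Section 6.

\section{Preliminaries}

Since the right hand side changes under rescaling, we work with the family of equations
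\begin{align}\label{eq-tau}
u_{11}\cdots u_{nn}=\tau^n,\quad u_{ii}\geq 0,
\end{align}
where $\tau\geq 0$ is a constant. Let $\mathcal{S}=\{a\in\mathbb{R}^n:a_i\geq 0,\ \sum_ia_i=1\}$. For a symmetric matrix $M$, set
\begin{align}\label{F}
F_\tau(M)=\min_{a\in\mathcal{S}}\Big(\sum_ia_iM_{ii}-n\tau(a_1\cdots a_n)^{\frac{1}{n}}\Big).
\end{align}
Then $F_0(M)=\min_iM_{ii}$. For $\tau>0$, the arithmetic-geometric mean inequality shows that $F_\tau(M)$ is the unique number $t<\min_iM_{ii}$ with $\prod_i(M_{ii}-t)=\tau^n$. Hence $F_\tau$ is concave and nondecreasing, it is smooth when $\tau>0$, and $|F_\tau-F_{\tau'}|\leq|\tau-\tau'|$. Moreover,
\begin{align}\label{sign}
F_\tau(M)\geq 0\quad\Longleftrightarrow\quad \min_iM_{ii}\geq 0\ \textit{ and }\ \prod_iM_{ii}\geq\tau^n,
\end{align}
and the same equivalence holds with all three inequalities strict.

A \emph{solution} of (\ref{eq-tau}) is a continuous viscosity solution of $F_\tau(D^2u)=0$. That is, $F_\tau(D^2\varphi)\geq 0$ at any point where a $C^2$ function $\varphi$ touches $u$ from above, and $F_\tau(D^2\varphi)\leq 0$ at any point where it touches $u$ from below. Equation (\ref{eq}) is the case $\tau=1$. By the usual stability of viscosity solutions, if $u_j$ solves (\ref{eq-tau}) with constant $\tau_j\to\tau$ and $u_j\to u$ locally uniformly, then $u$ solves (\ref{eq-tau}) with constant $\tau$. We write $\Sigma(u)$ when the solution has to be specified.

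\medskip

A \emph{box} is a product of nondegenerate compact intervals. For a box $Q$, we denote by $\lambda Q$ its dilate by the factor $\lambda$ about its center. We put $Q_r(x)=x+Q_r$, and call $r$ the radius of this cube. A polynomial is \emph{multi-affine} if it is affine in each variable. Define
\begin{align*}
\omega(u;Q)=\min\Big\{\max_Q|u-P|:\ P\ \textit{is multi-affine}\Big\}.
\end{align*}
This is a seminorm in $u$, it is at most $\max_Q|u|$, and it is nondecreasing in $Q$. Unless stated otherwise, $C$ denotes a constant depending only on $n$.

Let $Ty=x_0+(r_1y_1,\dots,r_ny_n)$ with $r_i>0$, let $P$ be multi-affine and let $\lambda>0$. By (\ref{sign}), if $u$ solves (\ref{eq-tau}), then
\begin{align}\label{scale}
\tilde u=\frac{(u-P)\circ T}{\lambda}\quad\textit{solves (\ref{eq-tau}) with constant}\quad\tilde\tau=\frac{\tau(r_1\cdots r_n)^{\frac{2}{n}}}{\lambda}.
\end{align}

\begin{lemm}\label{measure}
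A continuous function $u$ is a viscosity subsolution of $F_\tau(D^2u)=0$ if and only if, for every $a\in\mathcal{S}$,
\begin{align}\label{dist}
\sum_ia_iu_{ii}\geq n\tau(a_1\cdots a_n)^{\frac{1}{n}}
\end{align}
in the sense of distributions. In this case $u$ is separately convex, each $\mu_i=u_{ii}$ is a nonnegative Radon measure, and
\begin{align}\label{AMGM}
\tau|E|\leq\prod_i\mu_i(E)^{\frac{1}{n}}
\end{align}
for every Borel set $E$ with compact closure in the domain.
\end{lemm}

\begin{proof}
By (\ref{F}), $u$ is a subsolution if and only if (\ref{dist}) holds in the viscosity sense for all $a\in\mathcal{S}$ with positive entries. For such $a$, after a linear change of variables and the subtraction of a quadratic, (\ref{dist}) says that a continuous function is subharmonic. So its viscosity and distributional meanings agree. The remaining $a$ are obtained by passing to the limit.

Taking $a=e_i$, we get $\mu_i\geq 0$. The mollifications of $u$ are then separately convex, and so is $u$. Finally, evaluate (\ref{dist}) on $E$ with $a_i$ proportional to $(\mu_i(E)+\varepsilon)^{-1}$. This gives $\tau|E|\leq\prod_i(\mu_i(E)+\varepsilon)^{1/n}$, and we let $\varepsilon\to 0$.
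\end{proof}

We write $\mu=\sum_i\mu_i=\Delta u$. Multi-affine polynomials are harmonic. Integrating $\Delta(u-P)$ against a cutoff function, we obtain
\begin{align}\label{mass}
\mu(Q_{3/2})\leq C\sup_{(-2,2)^n}|u-P|
\end{align}
for any solution in $(-2,2)^n$ and any multi-affine $P$. Together with (\ref{AMGM}) and (\ref{scale}), this gives
\begin{align}\label{lower}
\tau|Q|^{\frac{2}{n}}\leq C\omega(u;2Q)
\end{align}
for every box $Q$ such that $2Q$ lies in the domain.

The next lemma provides an inequality in the direction opposite to (\ref{mass}). It holds in every dimension $n\geq 1$.

\begin{lemm}\label{Poincare}
Let $w$ be continuous in a neighborhood of $Q_2$.
\begin{enumerate}
\item[(a)] If each $w_{ii}$ is a signed Radon measure, then there is a multi-affine $P$ with
\begin{align*}
\|w-P\|_{L^1(Q_2)}\leq C\sum_i|w_{ii}|(Q_2).
\end{align*}
\item[(b)] If $w$ is separately convex, then $\|w\|_{C^{0,1}(Q_1)}\leq C\|w\|_{L^1(Q_2)}$.
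\end{enumerate}
Consequently, if $Q$ is a cube of radius $r$ and $w$ is continuous and separately convex near $2Q$, then
\begin{align}\label{omega}
\omega(w;Q)\leq Cr^{2-n}\Delta w(2Q).
\end{align}
\end{lemm}

\begin{proof}
Let $\pi_i$ be the $L^2(-2,2)$ projection onto affine functions, applied in the variable $x_i$. The operators $\pi_i$ commute and are bounded on $L^1(Q_2)$. Since $\pi_i$ fixes functions affine in $x_i$, Taylor's formula gives, for smooth $w$,
\begin{align*}
\|w-\pi_iw\|_{L^1(Q_2)}\leq C\|w_{ii}\|_{L^1(Q_2)}.
\end{align*}
The function $P=\pi_1\cdots\pi_nw$ is multi-affine, and
\begin{align*}
w-P=\sum_i\pi_1\cdots\pi_{i-1}(w-\pi_iw).
\end{align*}
This proves (a) for smooth $w$. The general case follows by mollification, as $Q_2$ is closed.

A convex function $g$ on $[-2,2]$ satisfies $\max_{[-3/2,3/2]}|g|\leq C\int_{-2}^2|g|$. Applying this in the variables $x_1,\dots,x_n$ in turn, we get
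\begin{align*}
\max_{Q_{3/2}}|w|\leq C\|w\|_{L^1(Q_2)}.
\end{align*}
The Lipschitz bound on $Q_1$ follows from convexity in each variable. This proves (b).

For (\ref{omega}), rescale $Q$ to $Q_1$, take $P$ from (a), and apply (b) to the separately convex function $w-P$.
\end{proof}

For $b\in\mathbb{R}^n$, let $q_b(x)=\frac{1}{2}\sum_ib_ix_i^2$. We say that $x_0$ is a \emph{Lebesgue point} of a solution $u$ if there is $b=b(x_0)$ such that
\begin{align*}
|\mu_i-b_i\,dx|(Q_r(x_0))=o(r^n),\quad\textit{as } r\to 0,
\end{align*}
for all $i$. Almost every point is a Lebesgue point, and so is every regular point.

\begin{lemm}\label{expansion}
Let $u$ be a solution of (\ref{eq-tau}) and let $x_0$ be a Lebesgue point. Then $b_i\geq 0$, $b_1\cdots b_n=\tau^n$, and
\begin{align*}
\omega(u-q_b;Q_r(x_0))=o(r^2),\quad\textit{as } r\to 0.
\end{align*}
\end{lemm}

\begin{proof}
We may assume $x_0=0$, since a translate of $q_b$ differs from $q_b$ by an affine function. Let $u_r(y)=r^{-2}u(ry)$. By Lemma \ref{Poincare} (a), there are multi-affine $P_r$ with
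\begin{align*}
\|u_r-P_r-q_b\|_{L^1(Q_2)}\to 0.
\end{align*}
By Lemma \ref{Poincare} (b), the functions $u_r-P_r$ are uniformly Lipschitz on $Q_1$. Hence they converge to $q_b$ uniformly on $Q_1$. They solve (\ref{eq-tau}), and so does their limit.
\end{proof}

We will use the following special case of \cite[Theorem 1.1]{S}.

\begin{theo}[Savin]\label{Savin}
Let $G$ be a smooth nondecreasing function on symmetric matrices, with $G(0)=0$ and $DG(0)$ positive definite. There is $\varepsilon_0>0$ such that every viscosity solution of $G(D^2w)=0$ in $B_1$ with $|w|\leq\varepsilon_0$ belongs to $C^{2,\frac{1}{2}}(B_{1/2})$.
\end{theo}

We apply it to $G(M)=F_1(I+M)$. Together with the Schauder estimates, it shows that a solution $v$ of (\ref{eq}) in $B_1$ with $\big|v-\frac{1}{2}|y|^2\big|\leq\varepsilon_0$ is smooth in $B_{1/2}$.

\begin{lemm}\label{regular}
Let $u$ be a solution of (\ref{eq-tau}) with $\tau>0$.
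\begin{enumerate}
\item[(a)] $u$ is smooth near every Lebesgue point. In particular, $|\Sigma(u)|=0$.
\item[(b)] Let $u_j$ solve (\ref{eq-tau}) with constant $\tau_j\to\tau$, and let $u_j\to u$ locally uniformly. If a compact subset of the domain is disjoint from $\Sigma(u)$, then it is disjoint from $\Sigma(u_j)$ for all large $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x_0$ be a Lebesgue point. By Lemma \ref{expansion}, all $b_i$ are positive. Let
\begin{align*}
Ty=x_0+r\big(b_1^{-1/2}y_1,\dots,b_n^{-1/2}y_n\big).
\end{align*}
By Lemma \ref{expansion} again, we can fix a small $r$ and a multi-affine $P$ such that $v=r^{-2}(u-P)\circ T$ satisfies
\begin{align*}
\Big|v-\frac{1}{2}|y|^2\Big|\leq\frac{\varepsilon_0}{2}\quad\textit{in } B_1.
\end{align*}
By (\ref{scale}), $v$ solves (\ref{eq}). Thus $u$ is smooth in $T(B_{1/2})$, which proves (a).

The functions $v_j=\frac{\tau}{\tau_j}r^{-2}(u_j-P)\circ T$ also solve (\ref{eq}), and they converge to $v$ uniformly in $B_1$. So $u_j$ is smooth in $T(B_{1/2})$ for large $j$. Every regular point of $u$ is a Lebesgue point, and (b) follows by taking a finite cover.
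\end{proof}

\section{A covering lemma}

For a solution $u$ and a box $Q$ such that $2Q$ lies in the domain, define
\begin{align}\label{Psi}
\Psi(u;Q)=|Q|\left(\frac{\omega(u;2Q)}{|Q|^{2/n}}\right)^{\frac{1}{2}}.
\end{align}
By (\ref{lower}), we have
\begin{align}\label{volume}
\tau^{\frac{1}{2}}|Q|\leq C\Psi(u;Q).
\end{align}
Under the change (\ref{scale}),
\begin{align}\label{Psi-scale}
\Psi(\tilde u;Q)=\lambda^{-\frac{1}{2}}(r_1\cdots r_n)^{\frac{1}{n}-1}\,\Psi(u;TQ),
\end{align}
and the factor on the right does not depend on $Q$. The square root in (\ref{Psi}) is there to suppress the singular part of $\Delta u$, see (\ref{small}) below.

\begin{lemm}\label{cover}
There is $\kappa\in(0,1)$, depending only on $n$, with the following property. Let $Q$ be a box and let $u$ solve (\ref{eq-tau}) with $\tau>0$ in a neighborhood of $2Q$. Then there is a finite, possibly empty, family $\mathcal{R}$ of boxes contained in $Q$ such that
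\begin{enumerate}
\item[(a)] $\mathcal{R}$ covers $\Sigma(u)\cap Q$;
\item[(b)] each side of each $R\in\mathcal{R}$ is at least $\kappa$ times the corresponding side of $Q$;
\item[(c)] $\sum_{R\in\mathcal{R}}\Psi(u;R)\leq\frac{1}{2}\Psi(u;Q)$.
\end{enumerate}
\end{lemm}

Note that $R\subset Q$ implies $2R\subset 2Q$, so the terms in (c) are defined.

\begin{proof}
By (\ref{lower}), $\omega(u;2Q)>0$. By (\ref{scale}) and (\ref{Psi-scale}), we may therefore assume
\begin{align*}
Q=Q_1,\quad\max_{Q_2}|u|=\omega(u;Q_2)=1.
\end{align*}
Then $\Psi(u;Q_1)=2^{n-1}\geq 2$, and $\tau\leq C$ by (\ref{lower}).

Suppose that the lemma is false. For each $j\geq 2$, there is then a normalized solution $u_j$, with constant $\tau_j>0$, for which no such family exists with $\kappa=\frac{1}{j}$. Being bounded and separately convex, the $u_j$ are uniformly Lipschitz on compact subsets of $(-2,2)^n$. After passing to a subsequence, $\tau_j\to\tau\geq 0$ and $u_j\to u$ locally uniformly in $(-2,2)^n$. The limit $u$ solves (\ref{eq-tau}) with constant $\tau$, and $|u|\leq 1$.

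We will find a finite family $\mathcal{R}$ of boxes $R\subset Q_1$ with $2R\subset Q_{3/2}$, independent of $j$, such that
\begin{align}\label{goal}
\sum_{R\in\mathcal{R}}\Psi(u;R)<1,\quad\textit{and}\quad\mathcal{R}\textit{ covers }\Sigma(u_j)\cap Q_1\textit{ for all large } j.
\end{align}
Since $\Psi(u_j;R)\to\Psi(u;R)$ for each $R\in\mathcal{R}$, this family satisfies (a), (b) and (c) for $u_j$ and $\kappa=\frac{1}{j}$ when $j$ is large, which is a contradiction.

For an integer $m\geq 6$, let $\mathcal{G}_m$ be the subdivision of $Q_1$ into $m^n$ cubes of radius $r=\frac{1}{m}$. The cubes $4R$ with $R\in\mathcal{G}_m$ lie in $Q_{3/2}$, and their overlap is bounded by a dimensional constant. By (\ref{omega}),
\begin{align*}
\Psi(u;R)\leq Cr^{n-1}\big(r^{2-n}\mu(4R)\big)^{\frac{1}{2}}\leq C|R|^{\frac{1}{2}}\mu(4R)^{\frac{1}{2}}.
\end{align*}
By the Cauchy-Schwarz inequality and (\ref{mass}), every subfamily $\mathcal{B}\subset\mathcal{G}_m$ satisfies
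\begin{align}\label{small}
\sum_{R\in\mathcal{B}}\Psi(u;R)\leq C_1\Big|\bigcup_{R\in\mathcal{B}}R\Big|^{\frac{1}{2}},
\end{align}
where $C_1$ depends only on $n$.

\medskip

{\bf Case A:} $\tau>0$.

\medskip

Let $\mathcal{R}$ consist of the cubes of $\mathcal{G}_m$ that meet $\Sigma(u)$. By Lemma \ref{regular} (a), $\Sigma(u)\cap Q_1$ is a compact set of measure zero. So the total volume of these cubes tends to zero as $m\to\infty$. By (\ref{small}), we can fix $m$ such that $\sum_{R\in\mathcal{R}}\Psi(u;R)<1$.

The union of the other cubes of $\mathcal{G}_m$ is compact and disjoint from $\Sigma(u)$. By Lemma \ref{regular} (b), it is disjoint from $\Sigma(u_j)$ for large $j$. This gives (\ref{goal}).

\medskip

{\bf Case B:} $\tau=0$.

\medskip

Here we cover the whole of $Q_1$. By Lemma \ref{expansion}, $\min_ib_i(x)=0$ at every Lebesgue point $x$ of $u$. First choose $K$ so large that the set
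\begin{align*}
E=\{x\in Q_1:x\textit{ is not a Lebesgue point, or }\max_ib_i(x)>K\}
\end{align*}
satisfies $C_1|E|^{1/2}<\frac{1}{2}$. Then choose an integer $L$ so large that
\begin{align}\label{L}
2^n(1+2nK)^{\frac{1}{2}}L^{-\frac{1}{n}}<\frac{1}{2}.
\end{align}

We call $R\in\mathcal{G}_m$ \emph{good} if there is $b\in[0,K]^n$ such that
\begin{align}\label{good}
\min_ib_i=0,\quad\omega(u-q_b;2R)\leq\frac{r^2}{L^2}.
\end{align}
Let $\mathcal{B}_m$ be the family of cubes which are not good, and let $E_m$ be their union. If $x\in R$, then $2R\subset Q_{3r}(x)$. By Lemma \ref{expansion}, each $x\in Q_1\setminus E$ therefore lies in $E_m$ for only finitely many $m$. By Fatou's lemma, $\limsup_{m\to\infty}|E_m|\leq|E|$. In view of (\ref{small}), we can fix $m$ such that
\begin{align}\label{bad}
\sum_{R\in\mathcal{B}_m}\Psi(u;R)<\frac{1}{2}.
\end{align}

Now let $R$ be a good cube, let $b$ be as in (\ref{good}), and pick $k$ with $b_k=0$. Cut $R$ into $L^{n-1}$ congruent boxes $R'$, whose sides have length $2r$ in the direction $x_k$ and length $\frac{2r}{L}$ in the other directions. If $z$ is the center of $R'$, then $q_b(x)$ differs from $q_b(x-z)$ by an affine function. As $b_k=0$, we get
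\begin{align*}
\omega(u;2R')\leq\omega(u-q_b;2R)+\frac{1}{2}\sum_{i\neq k}b_i\Big(\frac{2r}{L}\Big)^2\leq(1+2nK)\frac{r^2}{L^2}.
\end{align*}
On the other hand, $|R'|^{2/n}=4r^2L^{-2+\frac{2}{n}}$. It follows that
\begin{align*}
\Psi(u;R')\leq(1+2nK)^{\frac{1}{2}}L^{-\frac{1}{n}}|R'|.
\end{align*}
The boxes $R'$ obtained from all the good cubes have total volume at most $2^n$. By (\ref{L}), the sum of $\Psi(u;R')$ over them is less than $\frac{1}{2}$.

Let $\mathcal{R}$ consist of these boxes and the cubes in $\mathcal{B}_m$. It covers $Q_1$, and (\ref{goal}) follows from (\ref{bad}). This settles Case B, and with it the lemma.
\end{proof}

\section{Flat segments}

In this section, we write $x=(x',x_n)$ and $\mu'=\sum_{i<n}\mu_i$. Near a flat segment in the direction $x_n$, the mass of $\mu_n$ is small compared with that of $\mu'$. The equation then forces $\mu'$ to be large, and this limits the number of such segments.

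\begin{lemm}\label{flat}
Let $E\subset\mathbb{R}^{n-1}$ be compact, and let $u$ solve (\ref{eq-tau}) with $\tau>0$ in a neighborhood of $E\times[-3,3]$. Suppose that $u(y,\cdot)$ is affine on $[-3,3]$ for every $y\in E$. Then
\begin{align*}
\mathcal{H}^{n-\frac{2}{n}}(E\times\mathbb{R})=0.
\end{align*}
\end{lemm}

\begin{proof}
Let $h>0$ be small, and let $D\subset\mathbb{R}^{n-1}$ be a cube of radius $h$ centered at a point $y\in E$. We claim that
\begin{align}\label{flat-1}
\mu_n(D\times[-1,1])\leq Ch^2\mu'(2D\times[-3,3]).
\end{align}

Let $2\leq t\leq 3$. For a convex function $g$ of one variable,
\begin{align*}
g(t)+g(-t)-2g(0)=\int(t-|s|)_+\,g''(ds)\geq g''([-1,1]).
\end{align*}
By Fubini's theorem,
\begin{align*}
\mu_n(D\times[-1,1])\leq\int_D\big(u(x',t)+u(x',-t)-2u(x',0)\big)dx'.
\end{align*}
Since $u(y,\cdot)$ is affine and $u(\cdot,0)$ is separately convex,
\begin{align*}
u(y,t)+u(y,-t)=2u(y,0)\leq\frac{2}{|D|}\int_Du(x',0)dx'.
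\end{align*}
Combining these, we have
\begin{align*}
\mu_n(D\times[-1,1])\leq\sum_{\pm}\int_D\big(u(x',\pm t)-u(y,\pm t)\big)dx'.
\end{align*}
Let $\nu_t$ be the Laplacian of $u(\cdot,t)$ in the variables $x'$, so that $\mu'=\nu_t\,dt$. The mean of a multi-affine polynomial over $D$ is its value at $y$. Using (\ref{omega}) in dimension $n-1$, we obtain
\begin{align*}
\mu_n(D\times[-1,1])\leq 2|D|\sum_\pm\omega(u(\cdot,\pm t);D)\leq Ch^2\big(\nu_t(2D)+\nu_{-t}(2D)\big).
\end{align*}
Integrating over $t\in[2,3]$ gives (\ref{flat-1}).

The set $E\times[-1,1]$ is contained in $\Sigma$, so it has measure zero by Lemma \ref{regular}. Apply (\ref{AMGM}) to $(D\setminus E)\times[-1,1]$, and estimate the last factor by (\ref{flat-1}). We get
\begin{align}\label{flat-2}
\tau h^{n-1}\leq Ch^{\frac{2}{n}}\,\mu'\big((D\setminus E)\times[-1,1]\big)^{1-\frac{1}{n}}\,\mu'\big(2D\times[-3,3]\big)^{\frac{1}{n}}.
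\end{align}

Choose a maximal family $D_1,\dots,D_N$ of disjoint cubes of radius $h$ with centers in $E$. The cubes $2D_j$ cover $E$ and have bounded overlap. Let $E_h$ be the closed $h$-neighborhood of $E$ in the maximum norm. Summing (\ref{flat-2}) over $j$ and using H\"older's inequality, we have
\begin{align*}
\tau Nh^{n-1-\frac{2}{n}}\leq C\mu'\big((E_h\setminus E)\times[-1,1]\big)^{1-\frac{1}{n}}\,\mu'\big(E_{2h}\times[-3,3]\big)^{\frac{1}{n}}.
\end{align*}
Since $E$ is compact, the sets $E_h\setminus E$ decrease to the empty set as $h\to 0$. Hence the right hand side tends to zero.

For any $T\geq 1$, the set $E\times[-T,T]$ is covered by $CNT/h$ cubes of radius $2h$. As $Nh^{-1}h^{n-\frac{2}{n}}\to 0$, it has zero $\mathcal{H}^{n-\frac{2}{n}}$ measure.
\end{proof}

\section{Fractal singular sets}

In this section, we prove Theorem \ref{Example}. Let $m=n-1\geq 2$. Since (\ref{eq}) contains no mixed derivatives, a function
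\begin{align}\label{ansatz}
u(x)=U(s,t),\quad s=x_1+\dots+x_{n-1},\quad t=x_n,
\end{align}
solves it wherever $U$ is smooth, $U_{ss}>0$ and $U_{ss}^mU_{tt}=1$. We will separate variables in each gap of a closed set, and join the pieces along flat segments.

Let $\psi$ solve
\begin{align*}
\psi''=-\psi^{-m},\quad\psi(0)=1,\quad\psi'(0)=0,
\end{align*}
and fix $T>0$ such that $0<\psi\leq 1$ on $[-T,T]$. Let $\phi$ solve
\begin{align*}
\phi''=-\phi^{-\frac{1}{m}},\quad\phi(0)=1,\quad\phi'(0)=0.
\end{align*}
It is even and concave, and it reaches zero at two finite points $\pm L$. We have
\begin{align*}
(\phi')^2=\frac{2m}{m-1}\Big(1-\phi^{1-\frac{1}{m}}\Big),
\end{align*}
so $\phi\in C^1([-L,L])$. This is where $n\geq 3$ is used.

For a bounded open interval $J$ with midpoint $s_J$, put $\lambda=\frac{|J|}{2L}$ and
\begin{align*}
\phi_J(s)=\lambda^{2-\frac{2}{n}}\phi\Big(\frac{s-s_J}{\lambda}\Big)\quad\textit{in } J,\qquad\phi_J=0\quad\textit{outside } J.
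\end{align*}
Since $(2-\frac{2}{n})(1+\frac{1}{m})=2$, we have $\phi_J''=-\phi_J^{-1/m}$ in $J$. The slopes of $\phi_J$ at the endpoints, taken from inside $J$, are $\pm p_J$, where
\begin{align*}
p_J=c|J|^{1-\frac{2}{n}}
\end{align*}
and $c>0$ depends only on $n$.

\begin{lemm}\label{gaps}
Let $K\subset[0,1]$ be a compact set of measure zero containing $0$ and $1$. Suppose that the components $J$ of $[0,1]\setminus K$ satisfy
\begin{align}\label{sum}
\sum_J|J|^{1-\frac{2}{n}}<\infty.
\end{align}
Let $u$ be given by (\ref{ansatz}) with
\begin{align*}
U=\sum_JU_J,\quad U_J(s,t)=p_J\dist(s,J)-\phi_J(s)\psi(t).
\end{align*}
Then $u$ is a viscosity solution of (\ref{eq}) in $\Omega=\{0<s<1,\ |t|<T\}$, and
\begin{align*}
\Sigma=\Lambda=\{x\in\Omega:s\in K\}.
\end{align*}
\end{lemm}

\begin{proof}
Each $U_J$ is convex in $t$, because $\psi$ is concave and $\phi_J\geq 0$. Its derivative in $s$ equals $-p_J$ to the left of $J$, increases from $-p_J\psi$ to $p_J\psi$ in $J$, and equals $p_J$ to the right of $J$. Since $0<\psi\leq 1$, it is convex in $s$ as well. Moreover, $|U_J|\leq p_J$ for $0\leq s\leq 1$. By (\ref{sum}), the series converges uniformly. Thus $u$ is continuous and separately convex.

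Let $Z=\{x\in\Omega:s\in K\}$. For $s$ in a gap $J$, all the terms other than $U_J$ are affine in $s$ and independent of $t$. So $U$ is smooth there, and
\begin{align*}
U_{ss}=\phi_J^{-\frac{1}{m}}\psi,\quad U_{tt}=\phi_J\psi^{-m},\quad U_{ss}^mU_{tt}=1.
\end{align*}
Hence $u$ is a classical solution in $\Omega\setminus Z$. Since the $u_{ii}$ are nonnegative measures and $|Z|=0$, the inequalities (\ref{dist}) hold in $\Omega$ with $\tau=1$. By Lemma \ref{measure}, $u$ is a subsolution.

On $Z$, the function $u$ is independent of $x_n$. If $\varphi$ touches $u$ from below at a point of $Z$, then $\varphi_{nn}\leq 0$ at that point, so $F_1(D^2\varphi)<0$. Thus $u$ is also a supersolution. Finally, $Z\subset\Lambda\subset\Sigma\subset Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
If $d=n-1$, apply Lemma \ref{gaps} with $K=\{0,\frac{1}{2},1\}$. Otherwise, let $\gamma=d-n+1\in(0,1-\frac{2}{n}]$, and put
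\begin{align*}
\ell_k=\big(2^{-k}(k+1)^{-2}\big)^{\frac{1}{\gamma}},\quad k\geq 0.
\end{align*}
Then $\ell_0=1$ and $\ell_{k+1}<\frac{1}{2}\ell_k$. Starting from $[0,1]$, replace each interval of length $\ell_k$ by its two closed end intervals of length $\ell_{k+1}$. Let $K$ be the resulting Cantor set.

At level $k$ there are $2^k$ intervals of length $\ell_k$, and each of them produces one gap of smaller length. Therefore
\begin{align*}
\sum_J|J|^{1-\frac{2}{n}}\leq\sum_k2^k\ell_k^{\gamma}=\sum_k(k+1)^{-2}<\infty.
\end{align*}
Since $2^k\ell_k^\gamma\to 0$, we also have $\mathcal{H}^\gamma(K)=0$, and in particular $|K|=0$.

Consider the probability measure on $K$ that gives mass $2^{-k}$ to each interval of level $k$. An interval of length $\ell\in[\ell_{k+1},\ell_k)$ meets at most two intervals of level $k$. So its mass is at most $2^{1-k}\leq C(\gamma,\gamma')\ell^{\gamma'}$ for every $\gamma'\in(0,\gamma)$. By the mass distribution principle, $K$ has Hausdorff dimension $\gamma$.

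After an affine change of variables, the singular set given by Lemma \ref{gaps} is the product of $K\cap(0,1)$ with an open subset of $\mathbb{R}^{n-1}$. Its dimension is $n-1+\gamma=d$.
\end{proof}

\section{Proof of the main theorem}

We now prove the three parts of Theorem \ref{Theorem}. Throughout this section, $\tau=1$.

\begin{proof}[Proof of (i)]
Let $\mathcal{R}_0=\{Q_1\}$. Given $\mathcal{R}_k$, apply Lemma \ref{cover} to each of its boxes, and let $\mathcal{R}_{k+1}$ be the collection of all the boxes obtained. By induction, $\mathcal{R}_k$ covers $\Sigma\cap Q_1$, all the sides of its boxes have length at least $2\kappa^k$, and
\begin{align*}
\sum_{R\in\mathcal{R}_k}\Psi(u;R)\leq 2^{-k}\Psi(u;Q_1)\leq C2^{-k}\|u\|_{L^\infty(Q_2)}^{1/2}.
\end{align*}

Let $0<r\leq 1$, and choose $k\geq 0$ with $\kappa^{k+1}<r\leq\kappa^k$. The $r$-neighborhood of a box $R\in\mathcal{R}_k$ is contained in $2R$. By (\ref{volume}),
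\begin{align*}
\big|\{x:\dist(x,\Sigma\cap Q_1)<r\}\big|\leq\sum_{R\in\mathcal{R}_k}|2R|\leq C\sum_{R\in\mathcal{R}_k}\Psi(u;R)\leq C2^{-k}\|u\|_{L^\infty(Q_2)}^{1/2}.
\end{align*}
Define $\delta>0$ by $\kappa^\delta=\frac{1}{2}$. Then $2^{-k}\leq 2r^\delta$, and the estimate follows.

The estimate implies that $\Sigma\cap Q_1$ has upper Minkowski dimension, and hence Hausdorff dimension, at most $n-\delta$. For a general $\Omega$, cover it by countably many cubes whose doubles lie in $\Omega$, and rescale by (\ref{scale}).
\end{proof}

\begin{proof}[Proof of (ii)]
By symmetry, it is enough to consider flat segments in the direction $x_n$. Let $D\times I\subset\Omega$ be a box with rational vertices, where $I$ is an interval, and let
\begin{align*}
E(D,I)=\{y\in D:u(y,\cdot)\textit{ is affine on } I\}.
\end{align*}
This set is compact. An affine change of $x_n$ takes $I$ to $[-3,3]$, and only changes the constant in (\ref{eq-tau}) to another positive one. By Lemma \ref{flat},
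\begin{align*}
\mathcal{H}^{n-\frac{2}{n}}\big(E(D,I)\times\mathbb{R}\big)=0.
\end{align*}
Every flat segment in the direction $x_n$ lies in one of these countably many sets.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $D$ be an open set with compact closure in $\Omega$. We claim that
\begin{align}\label{claim}
\Sigma\cap\partial D=\emptyset\quad\Longrightarrow\quad\Sigma\cap D=\emptyset.
\end{align}

Since $u$ is $C^2$ near $\partial D$, there is $A>1$ such that, for all $i$ and all small $h>0$,
\begin{align}\label{second}
u(x+he_i)+u(x-he_i)-2u(x)\leq Ah^2
\end{align}
on $\partial D$. The function $v=\frac{1}{2}\big(u(\cdot+he_i)+u(\cdot-he_i)\big)$ satisfies (\ref{dist}), and so do its mollifications $v^\varepsilon$. Hence
\begin{align*}
F_1\big(D^2(v^\varepsilon+\varepsilon|x|^2)\big)\geq 2\varepsilon>0.
\end{align*}
As $u$ is a supersolution, $v^\varepsilon+\varepsilon|x|^2-u$ has no local maximum in $D$. Letting $\varepsilon\to 0$, we see that (\ref{second}) holds in $D$.

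Let $\tilde F$ be defined as $F_1$ in (\ref{F}), but with the minimum taken only over those $a\in\mathcal{S}$ with $a_i\geq\frac{1}{nA^n}$ for all $i$. It is concave and uniformly elliptic, and $\tilde F\geq F_1$. So $u$ is a subsolution of $\tilde F(D^2u)=0$.

Suppose that $\varphi$ touches $u$ from below at a point of $D$. At that point, $F_1(D^2\varphi)\leq 0$, and $\varphi_{ii}\leq A$ by (\ref{second}). Since $F_1(AI)=A-1>0$, the segment from $D^2\varphi$ to $AI$ contains a matrix $M$ with $F_1(M)=0$. We have
\begin{align*}
\varphi_{ii}\leq M_{ii}\leq A,\quad M_{ii}>0,\quad\prod_iM_{ii}=1,
\end{align*}
and hence $M_{ii}\geq A^{1-n}$. The point $a\in\mathcal{S}$ with $a_i$ proportional to $M_{ii}^{-1}$ therefore satisfies $a_i\geq\frac{1}{nA^n}$, and
\begin{align*}
\tilde F(D^2\varphi)\leq\sum_ia_iM_{ii}-n(a_1\cdots a_n)^{\frac{1}{n}}=0.
\end{align*}
Thus $u$ is a viscosity solution of $\tilde F(D^2u)=0$ in $D$. By the Evans-Krylov theorem, viscosity solutions of concave uniformly elliptic equations are locally $C^{2,\alpha}$, see \cite[Theorem 6.6]{CC}. This proves (\ref{claim}).

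Suppose now that $\Sigma$ has a compact component. In a locally compact Hausdorff space, a compact component is contained in a compact open set (the \v{S}ura-Bura theorem). So there is a nonempty compact set $K\subset\Sigma$ which is open in $\Sigma$. It is at a positive distance from $\Sigma\setminus K$ and from $\partial\Omega$. A small neighborhood $D$ of $K$ then contradicts (\ref{claim}).

Finally, let $x\in\Sigma$ and $\overline{B_R(x)}\subset\Omega$. By (\ref{claim}), $\Sigma$ meets $\partial B_r(x)$ for every $0<r<R$. Since the distance to $x$ is $1$-Lipschitz,
\begin{align*}
\mathcal{H}^1(\Sigma\cap B_R(x))\geq R.
\end{align*}
This finishes the proof of Theorem \ref{Theorem}.
\end{proof}

\end{document}
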